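\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
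\newcommand{\cZ}{\mathcal Z}
\newcommand{\vtimes}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{The bulk is the center of the boundary for weakly Markov spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anyons of a two-dimensional spin system are expected to form the Drinfeld center of the category of excitations on its boundary. Wallick verified this for the smooth boundary of toric code, using superselection sectors. We prove it for every boundary state, gapped or gapless, of a bulk state with approximate Haag duality and a weak Markov property. The latter holds if the conditional mutual information of adjacent cones is bounded, and also if the bulk is split with finite index. In the second case, the boundary excitations are described by a fusion category exactly when the boundary has the distal split property. Finally, we show by an example that Haag duality and the split property alone do not imply the correspondence.
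\end{abstract}
\maketitle

\section{Introduction}

A topologically ordered spin system on a half-plane has two kinds of excitations. The anyons in the bulk form a braided tensor category $\cB$, while the excitations on the boundary form a tensor category $\Delta$ with no preferred braiding. An anyon brought to the boundary can be moved past any boundary excitation by a detour through the bulk, and this gives a braided functor $F\colon\cB\to\cZ(\Delta)$ to the Drinfeld center. Kitaev and Kong \cite{KK} argued that $F$ is an equivalence for gapped boundaries of Levin--Wen models, and conjectured the same for gapped boundaries in general.

In infinite volume, excitations are described by superselection sectors in the sense of algebraic quantum field theory \cite{DHR}. Naaijkens \cite{Naa11, Naa13} developed this approach for toric code, and Ogata \cite{Oga22} constructed $\cB$ for gapped ground states satisfying approximate Haag duality. Boundaries were brought into the theory by Wallick \cite{Wal}. His main theorem says that for toric code with smooth boundary, the boundary sectors form a module tensor category over the bulk sectors. Using explicit string operators, he also identifies the boundary category with $\mathsf{Hilb_{fd}}(\mathbb Z/2\mathbb Z)$ and shows that $F$ is essentially surjective.

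The closest model-independent result is due to Ogata \cite{Oga23}. She defines boundary states of a given bulk state and recovers the bulk category from a tensor category attached to the boundary. Her hypotheses include approximate Haag duality at the boundary, a nontriviality condition on the bulk braiding, and a homogeneity condition on the bulk sectors. Her conclusion concerns a version of the center in which half-braidings obey an asymptotic constraint. The full center has been computed in two other settings: by Henriques \cite{Hen} for the solitons of a conformal net of finite index, and in \cite{HJJY} for bimodules over fusion spin chains. See \cite{JNP} for an approach to boundaries through local topological order.

We show that the full center is the bulk category under a hypothesis on the bulk alone. This hypothesis, the \emph{weak Markov property} (Definition \ref{defn:Markov}), says roughly that the state on a cone can be extended to a wider cone by a channel acting near one edge, up to an error that does not change the quasi-equivalence class. Throughout, a \emph{bulk state} is a pure state on the plane with approximate Haag duality and infinite cone algebras, which is the usual setting for the construction of $\cB$. A \emph{boundary state} is any state on the half-plane that is quasi-equivalent to the bulk state on cones pointing away from the boundary.

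\begin{thmalpha}\label{thm:A}
Let $\omega_0$ be a bulk state with the weak Markov property. Then for every boundary state of $\omega_0$, the functor $F\colon\cB\to\cZ(\Delta)$ is an equivalence of braided $\mathrm C^*$-tensor categories. The weak Markov property holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item any three consecutive cones $P,X,Q$ have exhaustions by finite sets along which the conditional mutual information $I(P_n:Q_n\,|\,X_n)$ is bounded;
\item $\omega_0$ is \emph{completely rational}, that is, it is split and its two-cone inclusions have finite index.
\end{enumerate}
\end{thmalpha}

The boundary state need not be gapped or pure, and it need not satisfy Haag duality. There is no assumption on the braiding, and in case (a) there is no assumption of rigidity or of finitely many sectors. Case (a) covers all states satisfying the entanglement bootstrap axioms, and thus the quantum double and Levin--Wen models with arbitrary boundary conditions (Example \ref{ex:EB}). The weak Markov property is not among the hypotheses of \cite{Oga23}, and our boundary category generalizes that of \cite{Wal}, so Theorem \ref{thm:A} does not formally contain Ogata's theorem.

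In general $\Delta$ is a large category. Our second result determines when it has the form predicted for gapped boundaries.

\begin{thmalpha}\label{thm:B}
Let $\omega_0$ be a completely rational bulk state, and let $\omega_\partial$ be a boundary state that is a factor state (for instance, pure). The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\omega_\partial$ has the distal split property.
\item The dualizable objects of $\Delta$ form a unitary fusion category $\cC$, and every object of $\Delta$ is a countable direct sum of simple objects of $\cC$.
\end{enumerate}
In this case $\dim\cC$ equals the index of the inclusion \eqref{eq:NM} associated with two opposite cones along the boundary, and the dualizable bulk sectors form a unitary modular tensor category equivalent to $\cZ(\cC)$.
\end{thmalpha}

In particular, if the anyons of a completely rational bulk do not form the center of a fusion category, then none of its pure boundary states is split.

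One might hope that Haag duality and the split property, in the bulk and at the boundary, already force $F$ to be an equivalence. They do not, so the Markov hypothesis cannot be omitted from Theorem \ref{thm:A}, nor finite index from case (b).

\begin{thmalpha}\label{thm:C}
There exist a split bulk state and a pure boundary state with the distal split property, both satisfying Haag duality for all cones with edges in a dense set of directions, such that $F$ is not essentially surjective.
\end{thmalpha}

The states in Theorem \ref{thm:C} are stabilizer states with generators of unbounded range. We do not know whether every gapped ground state of a local Hamiltonian with approximate Haag duality is weakly Markov.

The proofs are arranged as follows. We collect background in \S\ref{sec:prelim} and describe the setting in \S\ref{sec:setting}. In \S\ref{sec:Markov} we derive the weak Markov property from (a) and from (b), and we use it to construct unitaries that compress a cone algebra into a narrower one. We define $\Delta$ in \S\ref{sec:boundary}. The main step is in \S\ref{sec:absorbing}, where we construct boundary sectors that move the whole boundary into a cone in the bulk. Theorem \ref{thm:A} follows in \S\ref{sec:functor}. We prove Theorem \ref{thm:B} in \S\ref{sec:fusion} and Theorem \ref{thm:C} in \S\ref{sec:example}.

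\section{Categorical and operator algebraic background}\label{sec:prelim}

Hilbert spaces are separable and nonzero, and homomorphisms are unital $*$-homomorphisms. The endomorphisms of a $*$-algebra of operators form a strict tensor category. Here $\Hom(\rho,\tau)$ consists of the elements $T$ of the algebra with $T\rho(x)=\tau(x)T$ for all $x$, the tensor product of objects is composition, and $T_1\otimes T_2=T_1\rho(T_2)$ if $T_1$ has source $\rho$. A zero object can be adjoined when needed.

Let $\Delta$ be a full tensor subcategory. An object of the (unitary) \emph{Drinfeld center} $\cZ(\Delta)$ is a pair $(\rho,e)$, where $\rho\in\Delta$ and the \emph{half-braiding} $e$ is a family of unitaries $e_\tau\in\Hom(\tau\rho,\rho\tau)$, $\tau\in\Delta$, such that
\begin{equation}\label{eq:half}
\rho(T)e_{\tau_1}=e_{\tau_2}T\quad\text{for }T\in\Hom(\tau_1,\tau_2),
\qquad\qquad
e_{\tau_1\tau_2}=e_{\tau_1}\tau_1(e_{\tau_2}).
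\end{equation}
A morphism $(\rho,e)\to(\rho',e')$ is an element $T\in\Hom(\rho,\rho')$ with
\begin{equation}\label{eq:central}
Te_\tau=e'_\tau\,\tau(T)\qquad\text{for all }\tau\in\Delta.
\end{equation}
The product $(\rho,e)\otimes(\rho',e')$ is $\rho\rho'$ with half-braiding $\rho(e'_\tau)e_\tau$, and the braiding on this product is $e'_\rho$.

We will use the following standard facts; see \cite{Tak} for the first three and \cite{Lon} for the last.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Two normal representations of a factor with properly infinite commutants are unitarily equivalent. The commutant is properly infinite whenever it contains an infinite factor unitally.
\item\label{F2} A representation $\pi$ of a weakly dense unital $*$-subalgebra of a von Neumann algebra $M$ extends normally to $M$ if it has a cyclic set of vectors whose vector functionals extend to normal positive functionals on $M$. If $\pi$ is factorial, one nonzero such vector suffices.
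\item\label{F3} For commuting factors $M,N$, multiplication is injective on the algebraic tensor product $M\odot N$. It extends normally to $M\vtimes N$ if there is a type I factor between $M$ and $N'$. By \ref{F1}, the converse holds when $M'\cap N'$ is properly infinite.
\item\label{F4} An irreducible inclusion $N\subseteq M$ of infinite factors has at most one normal conditional expectation $E$. The index $[M:N]=[N':M']$ is the least $\mu$ such that $E(x)\ge\mu^{-1}x$ for all $x\in M_+$, and is infinite if there is no such $E$ or $\mu$. Finite index homomorphisms between infinite factors have conjugates and satisfy Frobenius reciprocity. Their dimension $d$ is additive and multiplicative, and in the irreducible case $d^2$ is the index.
\end{enumerate}

\section{Spin systems with boundary}\label{sec:setting}

We place a full matrix algebra at each site of a locally finite subset of $\mathbb R^2\setminus\{0\}$. We write $\fA$ for the quasi-local algebra and $\fA(\Lambda)$ for the subalgebra of a region $\Lambda$. Let $\omega_0$ be a pure state with GNS representation $(\pi_0,\cH,\Omega)$. We suppress $\pi_0$ and put $\cR(\Lambda)\coloneqq\fA(\Lambda)''$. Every $\cR(\Lambda)$ is a factor, since $\pi_0$ is irreducible.

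For $a<b<a+2\pi$, the \emph{cone} $[a,b)$ is the set of points with polar angle in this interval, and its algebra is denoted $\cR(a,b)$. We write $\Lambda_1\Subset\Lambda_2$ if the cone $\Lambda_2$ contains the cone $\Lambda_1$ with room to spare at both edges. Cones $P,X,Q$ are \emph{consecutive} if each begins where the previous one ends, going counterclockwise, and their union $PXQ$ is again a cone. A representation is \emph{normal on $\Lambda$} if its restriction to $\fA(\Lambda)$ extends normally to $\cR(\Lambda)$.

\begin{defn}
The pure state $\omega_0$ is a \emph{bulk state} if all cone algebras are infinite and \emph{approximate Haag duality} holds, meaning that $\cR(\Lambda_1^c)'\subseteq\cR(\Lambda_2)$ whenever $\Lambda_1\Subset\Lambda_2$. It is \emph{split} if for $\Lambda_1\Subset\Lambda_2$ there is a type I factor between $\cR(\Lambda_1)$ and $\cR(\Lambda_2)$. It is \emph{completely rational} if it is split and the irreducible inclusion
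\[
\cR(\Lambda_1\cup\Lambda_2)\subseteq\widehat\cR(\Lambda_1\cup\Lambda_2)\coloneqq\cR((\Lambda_1\cup\Lambda_2)^c)'
\]
has finite index for Lebesgue almost every pair of cones with $\Lambda_1\Subset\Lambda_2^c$.
\end{defn}

By \cite[Thm.~2.5]{AHD}, the approximate Haag duality of \cite{Oga22} is equivalent to the above condition imposed at every apex. Complete rationality is modeled on \cite{KLM, Naa13}. Infiniteness is a mild requirement:
\begin{equation}\label{eq:infinite}
\text{$\cR(\Lambda)$ is infinite if $\fA(\Lambda)$ has projections $p_n$ with $\omega_0(p_n)=1$ and $\operatorname{tr}(p_n)\to0$.}
\end{equation}
Here $\operatorname{tr}$ is the tracial state; in a finite factor such $p_n$ would tend to $0$ strongly.

The half-plane system consists of the given sites in the open upper half-plane, together with any locally finite set of sites on the real axis away from $0$. Its quasi-local algebra is $\fA_\partial$. A cone $[a,b)$ is \emph{interior} if $0<a<b<\pi$. The following is Ogata's definition \cite{Oga23} without the requirement of purity.

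\begin{defn}
A \emph{boundary state} of $\omega_0$ is a state $\omega_\partial$ on $\fA_\partial$ whose GNS representation $(\pi_\partial,\cH_\partial)$ is normal on every interior cone.
\end{defn}

We fix a bulk state and a boundary state. The algebra of an interior cone acts faithfully on both $\cH$ and $\cH_\partial$, and we use the same symbol for both actions. For $0<a<\pi$ we put
\[
\cL_a\coloneqq\pi_\partial(\fA_\partial([0,a)))'',
\qquad
\fL\coloneqq\bigcup_{0<a<\pi}\cL_a,
\qquad
\fB\coloneqq\bigcup_{0<a<b<\pi}\cR(a,b)\subseteq\fL.
\]
The algebra $\fL$ plays the role of $\fA^{up}$ in \cite{Wal}. For $a<b$, the algebras $\cL_a$ and $\cR(a,b)$ commute and generate $\cL_b$. We say that $\omega_\partial$ has the \emph{distal split property} if there is a type I factor between $\cL_a$ and $\cL_b$ whenever $a<b$.

The monotonicity argument of \cite[Lem.~2.4]{AHD} lets us work with exact duality.

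\begin{lem}\label{lem:directions}
There is a dense set $D$ of directions such that $\cR(\Lambda^c)'=\cR(\Lambda)$ for every cone $\Lambda$ with edges in $D$, and $\cL_a=\bigcap_{b>a}\cL_b$ for every $a\in D\cap(0,\pi)$. If $\omega_0$ is completely rational, we can also arrange that all two-cone inclusions with edges in $D$ have finite index.
\end{lem}

\begin{proof}
Let $(\phi_n)$ be dense in the unit ball of $B(\cH)_*$. By Hahn--Banach, $f(M)\coloneqq\sum_n2^{-n}\|\phi_n|_M\|$ is strictly increasing on von Neumann algebras. Let $g(a,b)$ be the value of $f$ on the algebra of the open cone from $a$ to $b$. Each norm is a supremum over local operators, so $g$ is lower semicontinuous. The set where $g(a,b)<\lim_k g(a-\frac1k,b+\frac1k)$ is therefore Borel. By monotonicity it meets each line $a+b=\text{const}$ in a countable set, so it is null. Off this set, $\Lambda=[a,b)$ satisfies
\[
\cR(\Lambda^c)'\subseteq\bigcap_{\Lambda\Subset\Lambda_2}\cR(\Lambda_2)=\cR(\Lambda).
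\]
In the same way, $\cL_a=\bigcap_{b>a}\cL_b$ for all but countably many $a$. A sequence of independent uniformly distributed directions now has all the required properties almost surely.
\end{proof}

From now on, edges of cones and subscripts of $\cL_a$ lie in $D$ unless stated otherwise. Haag duality has the following consequence for an interior cone $\Lambda$:
\begin{equation}\label{eq:bulkdual}
\text{if $x\in\fB$ commutes with $\cR(\Lambda_1)$ for all interior $\Lambda_1$ disjoint from $\Lambda$, then $x\in\cR(\Lambda)$.}
\end{equation}
Indeed, $x\in\cR(\Lambda_2)$ for some interior $\Lambda_2\supseteq\Lambda$, and then $x$ commutes with both $\cR(\Lambda_2\setminus\Lambda)$ and $\cR(\Lambda_2^c)$.

A \emph{bulk sector} is a representation of $\fA$ that is unitarily equivalent to $\pi_0$ on the complement of each cone. By \ref{F1}, this just means that it is normal on every cone. Normality is insensitive to finitely many sites, so allowing all apexes and directions gives the same notion.

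\begin{defn}
An endomorphism of $\fB$, normal on each interior cone algebra, is \emph{localized} in an interior cone $\Lambda$ if it fixes $\cR(\Lambda_1)$ pointwise for all interior $\Lambda_1$ disjoint from $\Lambda$. The category $\cB$ consists of the endomorphisms that, for every interior cone, are unitarily equivalent in $\fB$ to one localized in that cone. Its braiding is $\beta_{\rho_1,\rho_2}=v^*\rho_1(v)$, where the unitary $v\in\fB$ transports $\rho_2$ to an interior cone lying counterclockwise of a localization cone of $\rho_1$.
\end{defn}

By \eqref{eq:bulkdual}, endomorphisms localized in $\Lambda$ preserve $\cR(\Lambda)$, and their intertwiners lie in $\cR(\Lambda)$. A bulk sector localized in an interior cone extends to an object of $\cB$ with the same intertwiners. This is how the tensor product and braiding of sectors are defined \cite{Naa11, Oga22}. We will see in Corollary \ref{cor:homogeneous} that under our hypothesis every object of $\cB$ arises in this way.

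\section{The weak Markov property}\label{sec:Markov}

\begin{defn}\label{defn:Markov}
The bulk state $\omega_0$ has the \emph{weak Markov property} if for all consecutive cones $P,X,Q$ there is a nonzero normal completely positive $\cR(P)$-bimodule map
\[
\Phi\colon\cR(PXQ)\to\cR(PX).
\]
\end{defn}

It makes no difference whether the edges are required to lie in $D$; see Remark \ref{rem:D}. We first establish the two criteria in Theorem \ref{thm:A}. For finite regions, $I(P:Q\,|\,X)\coloneqq\mathsf S(PX)+\mathsf S(XQ)-\mathsf S(X)-\mathsf S(PXQ)$, where $\mathsf S$ is the von Neumann entropy of the marginal of $\omega_0$.

\begin{prop}\label{prop:CMI}
Let $P_n,X_n,Q_n$ be finite sets of sites increasing to $P,X,Q$, and suppose that $I(P_n:Q_n\,|\,X_n)\le C$ for all $n$. Then a map $\Phi$ as in Definition \ref{defn:Markov} exists.
\end{prop}

\begin{proof}
Fawzi and Renner \cite{FR} proved that for a finite-dimensional state $\varrho_{PXQ}$ there is a channel $\mathcal T$ from $X$ to $XQ$ with
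\[
\big\|\varrho_{PXQ}^{1/2}\,(\id\otimes\mathcal T)(\varrho_{PX})^{1/2}\big\|_1\ge e^{-I(P:Q|X)/2}.
\]
Pass to adjoint maps and apply the Fuchs--van de Graaf inequality. This gives unital completely positive $\fA(P_n)$-bimodule maps $\Phi_n\colon\fA(P_nX_nQ_n)\to\fA(P_nX_n)$ with
\[
\|\omega_0\circ\Phi_n-\omega_0|_{\fA(P_nX_nQ_n)}\|\le2\sqrt{1-e^{-C}}.
\]
A pointwise weak limit along an ultrafilter defines a unital completely positive $\fA(P)$-bimodule map $\Psi\colon\fA(PXQ)\to\cR(PX)$ such that $\omega_0\circ\Psi$ is at distance less than $2$ from $\omega_0|_{\fA(PXQ)}$.

Extend $\Psi$ normally to the bidual, and let $z$ be the central projection with $z\fA(PXQ)^{**}\cong\cR(PXQ)$. If $\Psi(z)$ were zero, the two states would differ by $2$ on the unitary $2z-1$. Hence the restriction $\Phi$ of $\Psi$ to $z\fA(PXQ)^{**}$ is nonzero. It is normal, completely positive and $\fA(P)$-bimodular, and therefore $\cR(P)$-bimodular.
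\end{proof}

\begin{ex}\label{ex:EB}
Let $\omega_0$ be a pure state satisfying the entanglement bootstrap axioms A0 and A1 of \cite{SKK}, with bounded local dimension. The quantum double and Levin--Wen ground states are of this kind after coarse-graining. Approximate Haag duality holds by \cite[Thm.~2.7]{KO}; see also \cite{LvL}. Axiom A0 forces the marginal on each elementary disk to have a kernel, so cone algebras are infinite by \eqref{eq:infinite}. Axiom A1 gives $I(P_n:Q_n\,|\,X_n)=0$ whenever $X_n$, $Q_n$ and $X_nQ_n$ are disks and $P_n$ is not adjacent to $Q_n$ \cite[\S1.1]{KO}. This applies to truncated cones once a fixed neighborhood of the apex is removed, and restoring that neighborhood changes each entropy by a bounded amount. Thus $\omega_0$ is a weakly Markov bulk state.
\end{ex}

\begin{prop}\label{prop:rational}
A completely rational bulk state has the weak Markov property.
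\end{prop}

\begin{proof}
Divide $(PXQ)^c$ into two cones $Z_1,Z_2$, with $Z_1$ adjacent to $Q$. Choose a type I factor $\cN$ with $\cR(Q)\subseteq\cN\subseteq\cR(XQZ_1)$ and a normal conditional expectation $\Psi\colon B(\cH)\to\cN'$. Then $\cR(Z_2P)\subseteq\cN'\subseteq\cR(Q)'$. For $x\in\cR(PXQ)$, it follows that $\Psi(x)$ commutes with $\cR(Z_2)$ and $\cR(Q)$, so $\Psi(x)\in\widehat\cR(PX\cup Z_1)$. We obtain $\Phi$ by following $\Psi$ with the expectation onto $\cR(PX\cup Z_1)\cong\cR(PX)\vtimes\cR(Z_1)$ and then with a normal state on the second factor.
\end{proof}

\emph{We assume the weak Markov property from here through \S\ref{sec:fusion}.} It enters only through the next lemma, which provides a substitute for the locally implemented diffeomorphisms of a conformal net.

\begin{lem}\label{lem:compress}
For consecutive cones $X,Q,Z$, there is a unitary $u\in\cR(XQZ)$ such that $u\cR(XQ)u^*\subseteq\cR(X)$.
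\end{lem}

\begin{proof}
Let $P\coloneqq(XQZ)^c$, and let $\Phi$ be as in Definition \ref{defn:Markov}. For $x\in\cR(XQ)$, the element $\Phi(x)$ lies in $\cR(PX)\cap\cR(P)'=\cR(X)$. Let $\cK$ be the separated completion of $\cR(XQ)\odot\cH$ for the form
\[
\langle x\otimes\xi|y\otimes\eta\rangle=\langle\xi|\Phi(x^*y)\eta\rangle.
\]
This space is separable, and it is nonzero because $\Phi(1)\ne0$. It carries commuting normal representations $\kappa$ of $\cR(XQ)$ on the first leg and $\lambda$ of $\cR(X)'$ on the second. For $p\in\cR(P)$ and $x,y\in\cR(XQ)$,
\[
\langle y\otimes\xi|\lambda(p)\kappa(x)(y\otimes\xi)\rangle=\langle\xi|\Phi(y^*pxy)\xi\rangle.
\]
By \ref{F2} and \ref{F3}, the map $px\mapsto\lambda(p)\kappa(x)$ extends to a normal representation of $\cR(PXQ)$.

Replace $\cK$ by $\cK\otimes\ell^2$. By \ref{F1}, we may identify this space with $\cH$ so that $\lambda$ is the identity representation. Then $\kappa$ takes values in $\cR(X)$. The normal representation $px\mapsto p\kappa(x)$ commutes with $\cR(Z)$, so by \ref{F1} again it equals $\Ad u$ for a unitary $u$. Finally, $u\in\cR(P)'=\cR(XQZ)$.
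\end{proof}

\begin{rem}\label{rem:D}
Suppose $P,X,Q$ have arbitrary edges. Choose consecutive cones $X_1,Q_1,Z_1$ with edges in $D$ and disjoint from $P$, such that $X_1\subseteq X$ and $Q\subseteq Q_1$. The unitary $u$ given by Lemma \ref{lem:compress} for these cones commutes with $\cR(P)$ and conjugates $\cR(PXQ)$ into $\cR(PX)$. Hence the weak Markov property does not depend on $D$.
\end{rem}

Compression allows us to glue normal representations, much as diffeomorphisms do in \cite{BDH}.

\begin{lem}\label{lem:glue}
Let $X,Q,Z$ be consecutive cones. Suppose $\cR(XQZ)$ acts normally on a Hilbert space, and let $N$ be a von Neumann algebra commuting with it. Let $\eta$ and $\zeta$ be normal representations of $N\vee\cR(X)$ and $\cR(XQZ)$ on a common space. If they agree on $\cR(X)$ and $\eta(N)$ commutes with the range of $\zeta$, then there is a normal representation of $N\vee\cR(XQ)$ equal to $\eta$ on $N$ and to $\zeta$ on $\cR(XQ)$.
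\end{lem}

\begin{proof}
The unitary $u$ of Lemma \ref{lem:compress} commutes with $N$, so it conjugates $N\vee\cR(XQ)$ into $N\vee\cR(X)$. The map $y\mapsto\zeta(u)^*\eta(uyu^*)\zeta(u)$ has the required restrictions.
\end{proof}

As a first application, the homogeneity of the bulk sectors, which is assumed in \cite{Oga23}, holds automatically here.

\begin{cor}\label{cor:homogeneous}
The category of bulk sectors is equivalent to $\cB$.
\end{cor}

\begin{proof}
Let $\rho\in\cB$ be localized in $\Lambda$, and let $\widehat\rho$ be the representation $\rho\otimes\id$ of $\fA=\fA(\Lambda)\otimes\fA(\Lambda^c)$ on $\cH$. A unitary in $\fB$ transporting $\rho$ also intertwines the corresponding representations of $\fA$. Thus $\widehat\rho$ is normal on the complement of every interior cone. In particular, it is normal on all cones of opening angle less than $\pi/2$. If it is normal on $[a,t)$, we apply Lemma \ref{lem:glue} with $X$ ending at $t$, with $XQZ$ of opening angle less than $\pi/2$, and with $N=\cR([a,t)\setminus X)$. This gives normality on $[a,t)\cup Q$. Any cone starting at $a$ is reached in finitely many steps, so $\widehat\rho$ is a bulk sector.
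\end{proof}

\section{Boundary excitations}\label{sec:boundary}

We have not assumed Haag duality at the boundary. The part of it that we need is inherited from the bulk.

\begin{lem}\label{lem:dual}
For $0<a<b<\pi$, we have $\cL_b\cap\cR(a,b)'=\cL_a$.
\end{lem}

\begin{proof}
Let $x\in\cL_b\cap\cR(a,b)'$, and let $a<a_1<b<b_1<\pi$. Choose a unitary $u\in\cR(a,b_1)$ with $u\cR(a,b)u^*\subseteq\cR(a,a_1)$. It commutes with $\cL_a$ and with $x$, so $x=uxu^*\in\cL_{a_1}$. Since $a_1>a$ was arbitrary, $x\in\cL_a$ by Lemma \ref{lem:directions}.
\end{proof}

\begin{defn}
An endomorphism of $\fL$, normal on each $\cL_b$, is \emph{localized in $[0,a)$} if it fixes $\cR(a,b)$ pointwise for all $b\in(a,\pi)$. A \emph{boundary sector} is an endomorphism that, for every $a$, is unitarily equivalent in $\fL$ to one localized in $[0,a)$. We write $\Delta$ for the category of boundary sectors and $\Delta_a$ for the full subcategory of those localized in $[0,a)$.
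\end{defn}

Every object lies in some $\Delta_a$. For $\rho,\tau\in\Delta_a$, Lemma \ref{lem:dual} gives
\[
\rho(\cL_a)\subseteq\cL_a,\qquad\Hom(\rho,\tau)\subseteq\cL_a.
\]
If $u$ and $v$ transport $\rho$ and $\tau$ into $\Delta_c$, then $u\rho(v)$ does the same for $\rho\tau$. Hence $\Delta$ is a strict $\mathrm C^*$-tensor category, and each inclusion $\Delta_a\subseteq\Delta$ is a tensor equivalence. In particular, a half-braiding on $\Delta_a$ extends uniquely to $\Delta$.

We next describe $\Delta$ in terms of representations. This is not needed for Theorem \ref{thm:A}. Suppose that $\omega_\partial$ is a factor state, so that all $\cL_a$ and $\cL_a'$ are infinite factors on $\cH_\partial$. Taking commutants in Lemma \ref{lem:dual} gives $\cL_a'=\cR(a,b)\vee\cL_b'$, so the families $(\cL_a)$ and $(\cL_a')$ play symmetric roles. Let $\fU$ be the universal $\mathrm C^*$-algebra generated by both families subject to the following relations: the inclusions within each family hold, the copies of $\cR(a,b)$ in $\cL_b$ and $\cL_a'$ coincide, and $\cL_a$ commutes with $\cL_a'$. A representation of $\fU$ is \emph{locally normal} if it is normal on every $\cL_a$ and $\cL_a'$.

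\begin{lem}\label{lem:reps}
If $\omega_\partial$ is a factor state, then $\Delta$ is equivalent to the category of locally normal representations of $\fU$. The representation $\pi_\rho$ corresponding to $\rho\in\Delta_a$ equals $\rho$ on $\fL$ and the identity on $\cL_a'$.
\end{lem}

\begin{proof}
Define $\pi_\rho$ on $\cL_c'$ to be $\Ad u^*$, where $\Ad u\circ\rho\in\Delta_c$. Two choices of $u$ differ by a unitary in $\cL_c$, so this is well defined and compatible with inclusions. It agrees with $\rho$ on $\cR(c,b)$, and it commutes with $\rho(\cL_c)$ because $u\rho(\cL_c)u^*\subseteq\cL_c$. For $\rho,\tau\in\Delta_a$, an operator intertwines $\pi_\rho$ and $\pi_\tau$ exactly when it lies in $\cL_a$ and intertwines $\rho$ and $\tau$.

Conversely, by \ref{F1} a locally normal representation is equivalent to one that is the identity on $\cL_a'$. Such a representation maps $\cL_b$ into itself for $b\ge a$, so it gives an endomorphism of $\fL$ localized in $[0,a)$. Repeating this with $c<a$ gives a transporting unitary that commutes with $\cL_a'$ and hence lies in $\cL_a$.
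\end{proof}

\begin{rem}\label{rem:Wallick}
Suppose $\omega_\partial$ is pure and satisfies Haag duality, so that $\cL_a'$ is generated by the sites with angle in $[a,\pi]$. A locally normal representation of $\fU$ is then the same thing as a representation of $\fA_\partial$ that is normal, relative to $\pi_\partial$, on all cones along either half of the boundary. By \ref{F1}, this is the superselection criterion of \cite{Wal}. Thus for toric code, $\Delta$ is Wallick's category of sectors with countable direct sums allowed.
\end{rem}

\section{Absorbing sectors}\label{sec:absorbing}

Absorbing objects were used by Henriques and Penneys \cite{HP, Hen} to control half-braidings. For conformal nets they come from reparametrizing intervals. We construct them on the lattice by comparing $\cH_\partial$ with $\cH$.

\begin{prop}\label{prop:absorb}
For $0<c<d<\pi$, there exists $\theta\in\Delta_d$ with $\theta(\cL_d)\subseteq\cR(c,d)$.
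\end{prop}

\begin{proof}
Choose $d<b<b_1<\pi$ and divide the plane into the cones
\[
P=[d,b),\qquad X=[b,b_1),\qquad Q=[b_1,c+2\pi),\qquad Z=[c,d).
\]
Lemma \ref{lem:compress} gives a normal homomorphism $\kappa=\Ad u\colon\cR(PXQ)\to\cR(PX)$ that fixes $\cR(P)$. Since $PX$ is interior, we may regard $\kappa$ as a representation of $\cR(PXQ)$ on $\cH_\partial$. Its range commutes with $\cL_d$, which contains the infinite factor $\cR(Z)$. By \ref{F1}, there is a unitary $U\colon\cH_\partial\to\cH$ with
\[
U\kappa(y)U^*=y\qquad\text{for all }y\in\cR(PXQ).
\]
Let $\theta\coloneqq\Ad U$ on $\cL_b$. Then $\theta$ fixes $\cR(d,b)$, and $\theta(\cL_d)\subseteq\cR(PXQ)'=\cR(c,d)$.

For $b<b_2<b_3<\pi$, apply Lemma \ref{lem:glue} to the cones $[d,b),[b,b_2),[b_2,b_3)$, with $N=\cL_d$, $\eta=\theta$ and $\zeta=\id$. It extends $\theta$ to a normal homomorphism $\cL_{b_2}\to\cR(c,b_2)$ fixing $\cR(d,b_2)$. These extensions are compatible, so they define an endomorphism $\theta$ of $\fL$ localized in $[0,d)$.

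It remains to transport $\theta$. Let $0<a_0<a<c$. Apply Lemma \ref{lem:glue} on $\cH$ to the cones $[d,b),[b,a_0+2\pi),[a_0,a)$, with $N=\cR(a,d)$, $\eta=\theta|_{\cR(a,b)}$ and $\zeta=\id$. We obtain a normal representation of $\cR(a,a_0+2\pi)$ on $\cH$ that equals $\theta$ on $\cR(a,d)$ and is the identity on $\cR(d,a_0+2\pi)$. It commutes with $\cR(a_0,a)$, so by \ref{F1} it is $\Ad w$ for a unitary $w$. By Haag duality, $w\in\cR(a_0,d)\subseteq\fL$. Then $\Ad w^*\circ\theta$ is localized in $[0,a)$.
\end{proof}

We call such a $\theta$ an \emph{absorbing sector for $[c,d)$}. Its range lies in $\bigcup_b\cR(c,b)$, so
\begin{equation}\label{eq:absorb}
\theta(\fL)\subseteq\fB,\qquad
\cL_c\subseteq\End(\theta),\qquad
\tau\theta=\theta\quad\text{for all }\tau\in\Delta_c.
\end{equation}

\section{The equivalence between bulk and center}\label{sec:functor}

We first construct $F$, adapting the half-braiding of \cite[\S9]{Wal}. Let $\rho\in\cB$ be localized in $[a,b)$. For $t>b$, choose a unitary $v$ transporting $\rho$ to an interior cone $[t,t_1)$. Then $v\in\cR(a,t_1)$, so the restriction of $\Ad v^*$ to $\cL_t$ fixes $\cL_a$ and equals $\rho$ on $\cR(a,t)$. Hence $\rho$ extends uniquely to an endomorphism of $\fL$ that is normal on each $\cL_t$ and fixes $\cL_a$. We denote the extension by $\rho$ as well. Extension respects composition. It also respects intertwiners, because an element of $\fB$ commutes with $\cL_a$ for small $a$. In particular, the extension is a boundary sector.

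Say that $\rho\in\cB$ lies \emph{beyond $t$} if it is localized in some $[t,t_1)$. In that case $\rho$ commutes with every $\tau\in\Delta_t$. Indeed, both composites equal $\tau$ on $\cL_t$, and both equal $\rho$ on $\cR(t,b)$ for $b\ge t_1$. For arbitrary $\rho\in\cB$ and $\tau\in\Delta_t$, we choose a unitary $v\in\fB$ transporting $\rho$ beyond $t$ and set
\[
e^\rho_\tau\coloneqq v^*\tau(v)\in\Hom(\tau\rho,\rho\tau).
\]

\begin{prop}\label{prop:F}
The assignments $F(\rho)\coloneqq(\rho,e^\rho)$ and $F(T)\coloneqq T$ define a faithful strict braided tensor $*$-functor $\cB\to\cZ(\Delta)$. If $\rho$ lies beyond $t$, then $e^\rho_\tau=1$ for all $\tau\in\Delta_t$.
\end{prop}

\begin{proof}
Let $T\in\Hom(\rho_1,\rho_2)$ in $\cB$, and let $v_i$ transport $\rho_i$ beyond $t$. Then $v_2Tv_1^*$ lies in some $\cR(t,b)$, so it is fixed by $\tau\in\Delta_t$. Therefore $v_2^*\tau(v_2)\tau(T)=Tv_1^*\tau(v_1)$. For $T=1$ this shows that $e^\rho_\tau$ is independent of choices, and for general $T$ it is \eqref{eq:central}. The last assertion follows by taking $v=1$.

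Now let $\tau_1,\tau_2\in\Delta_t$ and $T\in\Hom(\tau_1,\tau_2)\subseteq\cL_t$. Then $\rho(T)=v^*Tv$, so
\[
\rho(T)e^\rho_{\tau_1}=v^*T\tau_1(v)=e^\rho_{\tau_2}T,
\qquad
e^\rho_{\tau_1}\tau_1(e^\rho_{\tau_2})=v^*\tau_1\tau_2(v)=e^\rho_{\tau_1\tau_2}.
\]
Thus $e^\rho$ is a half-braiding. The identity $e^{\rho_1\rho_2}_\tau=\rho_1(e^{\rho_2}_\tau)e^{\rho_1}_\tau$ is invariant under transporting $\rho_1$ and $\rho_2$, and both sides are $1$ when these lie beyond $t$. Finally, $\beta_{\rho_1,\rho_2}=e^{\rho_2}_{\rho_1}$ by definition.
\end{proof}

The next two lemmas use absorbing sectors to move morphisms and objects of the center into the bulk.

\begin{lem}\label{lem:full}
Let $T\colon(\rho,e)\to(\rho',e')$ be a morphism in $\cZ(\Delta)$. If $e$ and $e'$ are both identically $1$ on some $\Delta_c$, then $T\in\fB$.
\end{lem}

\begin{proof}
Let $\theta\in\Delta_c$ be an absorbing sector. By \eqref{eq:central} and \eqref{eq:absorb}, $T=\theta(T)\in\fB$.
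\end{proof}

\begin{lem}\label{lem:surj}
Let $\Lambda=[c,d)$ be an interior cone. Every object of $\cZ(\Delta)$ is unitarily isomorphic to an object $(\rho_\Lambda,e^\Lambda)$ such that $\rho_\Lambda\in\Delta_d$ fixes $\cL_c$ pointwise, $\rho_\Lambda(\cR(\Lambda))\subseteq\cR(\Lambda)$, and $e^\Lambda_\tau=1$ for all $\tau\in\Delta_c$.
\end{lem}

\begin{proof}
We may start with an object $(\rho,e)$ such that $\rho\in\Delta_d$. Let $\theta$ be an absorbing sector for $\Lambda$. We transport $(\rho,e)$ along the unitary $e_\theta^*$, obtaining
\[
\rho_\Lambda\coloneqq\Ad e_\theta^*\circ\rho,\qquad e^\Lambda_\tau\coloneqq e_\theta^*\,e_\tau\,\tau(e_\theta).
\]
Since $e_\theta\in\Hom(\theta\rho,\rho\theta)\subseteq\cL_d$, we have $\rho_\Lambda\in\Delta_d$. Every $x\in\cL_c$ is an endomorphism of $\theta$, so naturality gives $\rho(x)e_\theta=e_\theta x$. In other words, $\rho_\Lambda(x)=x$. For $\tau\in\Delta_c$, equations \eqref{eq:half} and \eqref{eq:absorb} give
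\[
e^\Lambda_\tau=e_\theta^*e_{\tau\theta}=e_\theta^*e_\theta=1.
\]
In particular, $\rho_\Lambda$ commutes with an absorbing sector $\theta_1\in\Delta_c$. For $x\in\cR(\Lambda)$ we conclude that
\[
\rho_\Lambda(x)=\rho_\Lambda\theta_1(x)=\theta_1\rho_\Lambda(x)\in\fB.
\]
This element commutes with $\cL_c$ and with every $\cR(d,b)$, so it lies in $\cR(\Lambda)$ by \eqref{eq:bulkdual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The functor $F$ is faithful, and it is full by Proposition \ref{prop:F} and Lemma \ref{lem:full}. Fix an object of $\cZ(\Delta)$. For each interior cone $\Lambda$, the endomorphism $\rho_\Lambda$ of Lemma \ref{lem:surj} restricts to an endomorphism of $\fB$ localized in $\Lambda$. The objects $(\rho_\Lambda,e^\Lambda)$ for different $\Lambda$ are unitarily isomorphic, and the isomorphisms lie in $\fB$ by Lemma \ref{lem:full}. Hence $\rho_\Lambda|_\fB$ belongs to $\cB$. Its extension to $\fL$ is $\rho_\Lambda$. Its half-braiding agrees with $e^\Lambda$ on $\Delta_c$, and therefore on $\Delta$. Thus $F(\rho_\Lambda|_\fB)=(\rho_\Lambda,e^\Lambda)$, and $F$ is essentially surjective. Cases (a) and (b) are Propositions \ref{prop:CMI} and \ref{prop:rational}.
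\end{proof}

\section{Counting the boundary excitations}\label{sec:fusion}

In this section $\omega_0$ is completely rational and $\omega_\partial$ is a factor state. For $0<a<b<\pi$, we consider the inclusion
\begin{equation}\label{eq:NM}
N\coloneqq\cL_a\vee\cL_b'\ \subseteq\ M\coloneqq\cR(a,b)'
\end{equation}
on $\cH_\partial$, which is irreducible by Lemma \ref{lem:dual}. For toric code it is the inclusion shown in \cite[\S12]{Wal} to have index $2$. Its index is always finite, whether or not the boundary is split.

\begin{lem}\label{lem:nu}
The index $\nu\coloneqq[M:N]$ is finite.
\end{lem}

\begin{proof}
We bound the index of the commutant inclusion $\cR(a,b)\subseteq\cL_b\cap\cL_a'$. Let $\theta$ be an absorbing sector for $[c,d)$, where $d<a$, and put $\Xi=[c,d)\cup[a,b)$. Then
\[
\theta(\cL_b\cap\cL_a')\subseteq\cR(c,b)\cap\cR(d,a)'=\widehat\cR(\Xi).
\]
Let $\cE\colon\widehat\cR(\Xi)\to\cR(c,d)\vtimes\cR(a,b)$ be the expectation, and let $\mu$ be its index. For each normal state $\varphi$ of $\cR(c,d)$, the map $(\varphi\otimes\id)\cE\theta$ is a normal conditional expectation of $\cL_b\cap\cL_a'$ onto $\cR(a,b)$. By \ref{F4}, all of these maps coincide with a single expectation $E_0$. Therefore $\cE\theta(x)=E_0(x)=\theta(E_0(x))$. For $x\ge0$ we obtain $\theta(E_0(x)-\mu^{-1}x)\ge0$. Since $\theta$ is injective on the factor $\cL_b$, it follows that $\nu\le\mu$.
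\end{proof}

For the next three lemmas we assume the distal split property, so that $N\cong\cL_a\vtimes\cL_b'$. The arguments adapt the analysis of two-interval subfactors by Kawahigashi, Longo and M\"uger \cite{KLM}.

Let $E\colon M\to N$ be the expectation. By Lemma \ref{lem:reps} and its mirror image, each $\rho\in\Delta_a$ has an equivalent representation of $\fU$ that is the identity on $\cL_b$. This representation restricts to an endomorphism $\rho^\circ$ of $\cL_b'$. A unitary $V_\rho$ implementing the equivalence lies in $M$ and satisfies
\begin{equation}\label{eq:V}
V_\rho\,\rho(x)=xV_\rho\quad(x\in\cL_b),\qquad\qquad V_\rho\,y=\rho^\circ(y)V_\rho\quad(y\in\cL_b').
\end{equation}
The restrictions $\rho|_{\cL_a}$ have the same intertwiner spaces as the sectors themselves, and the same holds for the $\rho^\circ$ up to conjugation by the $V_\rho$. We call $\rho$ \emph{simple} if $\End(\rho)=\mathbb C$.

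\begin{lem}\label{lem:rigid}
Every simple $\rho\in\Delta_a$ has finite index on $\cL_a$ and has a conjugate in $\Delta$.
\end{lem}

\begin{proof}
For $x\in\cL_a$, put $\phi_a(x)\coloneqq E(V_\rho xV_\rho^*)$. This element of $\cL_a\vtimes\cL_b'$ commutes with the irreducible subfactor $\rho^\circ(\cL_b')$ of $\cL_b'$, so it lies in $\cL_a$. By \eqref{eq:V}, $\phi_a\rho=\id$, and $\rho\phi_a(x)=V_\rho^*\phi_a(x)V_\rho\ge\nu^{-1}x$ for $x\ge0$. Thus $\rho|_{\cL_a}$ has finite index. Let $\overline\rho$ be a conjugate endomorphism of $\cL_a$, with isometries $r\in\Hom(\id,\overline\rho\rho)$ and $\overline r\in\Hom(\id,\rho\overline\rho)$ solving the conjugate equations up to a nonzero scalar. Uniqueness of the expectation gives $\phi_a=r^*\overline\rho(\,\cdot\,)r$.

For $t>a$, we likewise have a normal left inverse $\phi_t$ of $\rho$ on $\cL_t$. It is a bimodule map over $\cR(a,t)$, so it preserves $\cL_a$ by Lemma \ref{lem:dual}. By uniqueness it restricts to $\phi_a$. Hence for $x,x_1\in\cL_a$ and $y\in\cR(a,t)$,
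\[
\langle\overline\rho(x_1)r\xi|\overline\rho(x)y\,\overline\rho(x_1)r\xi\rangle=\langle\xi|\phi_t(x_1^*xyx_1)\xi\rangle.
\]
The vectors $\overline\rho(x_1)r\xi$ are total, because the projection onto their span lies in $\overline\rho(\cL_a)'\cap\cL_a=\mathbb C$. By \ref{F2}, the map $xy\mapsto\overline\rho(x)y$ extends normally to $\cL_t$. In this way $\overline\rho$ becomes an endomorphism of $\fL$ localized in $[0,a)$, and $r,\overline r$ still exhibit it as a conjugate of $\rho$. The same construction applies to a copy of $\rho$ in any $\Delta_c$. Conjugates are unique up to unitary equivalence, so $\overline\rho\in\Delta$.
\end{proof}

By symmetry, the same statement holds for the endomorphisms $\rho^\circ$. Let $\iota\colon N\to M$ be the inclusion, and write $\rho\boxtimes\tau^\circ$ for the product endomorphism of $N$. For simple $\rho,\tau\in\Delta_a$, Frobenius reciprocity gives
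\begin{equation}\label{eq:Frob}
\Hom\big(\rho\boxtimes\overline{\tau^\circ},\overline\iota\iota\big)
\cong\Hom\big(\iota(\rho\boxtimes\id),\iota(\id\boxtimes\tau^\circ)\big)
\cong\Hom(\rho,\tau).
\end{equation}
For the second isomorphism, note that the middle space consists of the operators intertwining two representations of $\fU$ on $\cL_a$, $\cR(a,b)$ and $\cL_b'$, and hence on all of $\fU$. Moreover, $d(\rho)=d(\rho^\circ)$ because $\iota(\rho\boxtimes\id)\cong\iota(\id\boxtimes\rho^\circ)$. Summing over isomorphism classes of simple objects, we get
\begin{equation}\label{eq:count}
\sum_\rho d(\rho)^2\le d(\overline\iota\iota)=\nu.
\end{equation}
In particular, there are only finitely many such classes.

\begin{lem}\label{lem:semisimple}
Every object of $\Delta$ is a countable direct sum of simple objects.
\end{lem}

\begin{proof}
We use the disintegration argument of \cite[Appendix C]{KLM}. Choose an increasing sequence $(a_n)_{n\in\mathbb Z}$ with limits $0$ and $\pi$, and type I factors $\cL_{a_n}\subseteq\cN_n\subseteq\cL_{a_{n+1}}$. Let $\fC\subseteq\fU$ be the separable $\mathrm C^*$-algebra generated by the local operators in interior cones and the ideals of compact elements of all $\cN_n$ and $\cN_n'$. If $\pi$ is locally normal, then $\pi(\fC)''=\pi(\fU)''$. Write $\pi|_\fC$ as a direct integral of irreducible representations $\pi_s$.

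For almost every $s$, the representation $\pi_s$ is nondegenerate on each of these ideals, so it determines normal representations of all $\cN_n$ and $\cN_n'$. By the ideal property, they agree with $\pi_s$ on $\fC\cap\cN_n$ and $\fC\cap\cN_n'$. They are therefore compatible with inclusions, and the two families agree on each $\cR(c,d)$. Also, $\pi_s(\cN_n)$ commutes with $\pi_s(\cN_n')$. Given $t$, choose $c<t<d$ with $\cL_c\subseteq\cN_0\subseteq\cL_d$. Since $\cL_t=\cL_c\vee\cR(c,t)$ and $\cL_t'=\cR(t,d)\vee\cL_d'$, we see that $\pi_s(\cL_t)$ commutes with $\pi_s(\cL_t')$.

Thus almost every $\pi_s$ comes from a simple sector. Only finitely many classes occur, so the direct integral is a direct sum of irreducible representations.
\end{proof}

It follows that the finite direct sums of simple objects form a unitary fusion category $\cC$. These are all the dualizable objects, since a dualizable object has a finite-dimensional endomorphism algebra.

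\begin{lem}\label{lem:dimension}
Equality holds in \eqref{eq:count}, that is, $\dim\cC=\nu$.
\end{lem}

\begin{proof}
We first show that $M$ is generated by $N$ and the $V_\rho$ with $\rho\in\Delta_a$ simple. Let $T$ commute with all of these. Then $T\in\cL_b\cap\cL_a'$, and $\rho(T)=T$ for each simple $\rho$ by \eqref{eq:V}. An absorbing sector $\theta\in\Delta_a$ is a direct sum of such $\rho$ by isometries in $\cL_a$, so $T=\theta(T)\in\fB$. By \eqref{eq:bulkdual}, $T\in\cR(a,b)=M'$, as required.

Let $M_0$ be the span of the elements $n\psi$, where $n\in N$ and $\psi\in\Hom(\iota,\iota(\rho\boxtimes\tau^\circ))$ for dualizable $\rho,\tau\in\Delta_a$. The endomorphisms $\rho\boxtimes\tau^\circ$ are closed under composition up to equivalence, so $M_0$ is an algebra. With $r,\overline r$ as above, \eqref{eq:V} shows that $V_\rho\overline r\in\Hom(\iota,\iota(\overline\rho\boxtimes\rho^\circ))$. Moreover, $r^*V_\rho\overline r=V_\rho\rho(r^*)\overline r$ is a nonzero multiple of $V_\rho$. Hence $V_\rho\in M_0$, and symmetrically $V_\rho^*\in M_0$. Therefore $M_0$ is $\sigma$-weakly dense in $M$.

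Let $\xi$ be an irreducible summand of $\overline\iota\iota$, and take $0\ne\psi_0\in\Hom(\iota,\iota\xi)$. Since $E$ is faithful and normal, $E(\psi\psi_0^*)\ne0$ for some $\psi$ as above. This element belongs to $\Hom(\xi,\rho\boxtimes\tau^\circ)$. Hence every irreducible summand of $\overline\iota\iota$ is among those counted in \eqref{eq:Frob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (i). We have proved (ii) and the formula for $\dim\cC$. A half-braiding on $\cC$ extends uniquely to direct sums, so $\cZ(\cC)$ is the full subcategory of $\cZ(\Delta)$ with underlying objects in $\cC$. It contains every dualizable object of $\cZ(\Delta)$, and it is a unitary modular tensor category by \cite{Mug}. By Theorem \ref{thm:A}, it is equivalent to the category of dualizable bulk sectors.

Conversely, assume (ii) and let $a<b$. An absorbing sector $\theta$ for $[c,a)$ contains a dualizable object $\rho$, whose conjugate we may take in $\Delta_c$. Then $\theta=\overline\rho\theta$ contains $\overline\rho\rho$ and hence $\id$. So there is an isometry $v\in\cL_a$ with $v^*\theta(x)v=x$ for all $x\in\fL$. Since the bulk is split, for $0<c_0<c$ there is a type I factor $\cN$ with
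\[
\theta(\cL_a)\subseteq\cR(c,a)\subseteq\cN\subseteq\cR(c_0,b)\subseteq\cL_b.
\]
Consequently $x\otimes y\mapsto v^*\theta(x)yv=xy$ extends normally to $\cL_a\vtimes\cL_b'$. Now (i) follows from \ref{F3}.
\end{proof}

\section{A counterexample without the Markov property}\label{sec:example}

We now drop the weak Markov property. The constructions of $\Delta$ and $F$, as well as Lemma \ref{lem:reps}, used it only through Lemma \ref{lem:dual}, which also follows from Haag duality at the boundary. We will build a stabilizer state on the plane and then fold it along the real axis.

Put a qubit at each site of $\mathbb Z^2\setminus\{0\}$. Let $V$ be the $\mathbb F_2$-vector space of finitely supported Pauli operators modulo phase, with commutation form $[\,\cdot\,,\cdot\,]$. We use the same letter for an element of $V$ and a self-adjoint representative. For a subspace $S\subseteq V$ and a region $\Lambda$, let $S(\Lambda)$ be the elements of $S$ supported in $\Lambda$, and let $S|_\Lambda$ be the restrictions to $\Lambda$ of all elements of $S$. Let $\Sigma_n$ be the closed disk of radius $n$.

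Fix a countable dense set of directions $D=-D$ of irrational slope, and fix $0<c<b<\pi$ in $D$. We inductively choose regions $\Lambda_k$ and commuting elements $s_k=t_k+z_k\in V(\Lambda_k)$. Write $S_k$ for the span of $s_1,\dots,s_k$.
\begin{itemize}
\item The odd steps run through all pairs $(\Lambda,v)$, where $\Lambda$ is a cone with edges in $D$ or the whole plane, and $v\in V(\Lambda)$. Set $\Lambda_k=\Lambda$. If $v\notin S_{k-1}|_\Lambda$, choose $t_k\in V(\Lambda)$ commuting with $S_{k-1}$ and anticommuting with $v$. This is possible because the form on $V(\Lambda)$ is nondegenerate. Otherwise set $t_k=0$.
\item At even steps, set $\Lambda_k=[c,2\pi-c)$ and $t_k=0$.
\end{itemize}
To define $z_k$, take finite sets $D_k$ increasing to $D$ and containing $\pm b$, $\pm c$ and the edges of $\Lambda_k$. The directions in $D_k$ cut the plane into \emph{cells}. In each cell contained in $\Lambda_k$, pick a \emph{fresh} site, meaning one outside $\Sigma_k$ and outside the supports of $s_1,\dots,s_{k-1}$, $t_k$ and (at an odd step) $v$. If the cell meets the real axis, pick the site on the axis. Let $z_k$ be the product of the Pauli $Z$ operators at these sites.

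The $s_k$ are linearly independent. Let $S$ be their span, and for $s\in S$ let $\ind(s)$ be the set of indices in its expansion. The odd steps ensure that for every cone $\Lambda$ with edges in $D$, and also for the whole plane,
\begin{equation}\label{eq:perp}
\{v\in V(\Lambda):[v,S(\Lambda)]=0\}=S|_\Lambda.
\end{equation}
Next, let $G$ be a union of cells of $D_m$, or one of the two real half-axes. Then
\begin{equation}\label{eq:fresh}
\text{if $s\in S$ vanishes on $G\setminus\Sigma_m$, then $\Lambda_k\cap G=\emptyset$ for all $k\in\ind(s)$ with $k\ge m$.}
\end{equation}
Indeed, for the largest offending $k$, the generator $s_k$ would have a fresh site in $G\setminus\Sigma_m$ on which no other generator in the expansion acts.

By \eqref{eq:perp} for the whole plane, $S$ is a maximal commuting subspace. Hence for each linear map $\chi\colon S\to\mathbb F_2$ there is a unique state $\omega_\chi$ with $\omega_\chi(s_k)=(-1)^{\chi(s_k)}$ for all $k$. It is pure and vanishes on Pauli operators outside $S$. Let $\omega$ be the state with $\chi=0$. We denote its GNS vector by $\Omega$ and the von Neumann algebra of a region by $\mathcal M(\Lambda)$.

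\begin{lem}\label{lem:stab}
The state $\omega$ is a split bulk state, and it satisfies Haag duality for all cones with edges in $D$.
\end{lem}

\begin{proof}
Let $\Lambda$ be such a cone. It occurs as $\Lambda_k$ infinitely often, so $S(\Lambda)$ is infinite, and $\mathcal M(\Lambda)$ is infinite by \eqref{eq:infinite}.

Let $p\in\mathcal M(\Lambda)$ and $q\in\mathcal M(\Lambda^c)$ project onto the joint eigenspaces of $S(\Lambda)$ and $S(\Lambda^c)$ that contain $\Omega$. By \eqref{eq:perp}, the range of $pq$ is spanned by the vectors $v\Omega$ with $v\in S|_\Lambda+S|_{\Lambda^c}$. On this range, the algebras $A_1=p\mathcal M(\Lambda)pq$ and $A_2=q\mathcal M(\Lambda^c)qp$ are generated by $S|_\Lambda$ and $S|_{\Lambda^c}$. For $s\in S$, the vectors $s|_\Lambda\Omega$ and $s|_{\Lambda^c}\Omega$ are proportional, so $\Omega$ is cyclic for both algebras. It is also tracial on $A_1$. Indeed, if $v,w\in S|_\Lambda$ and $\omega(vw)\ne0$, then $v+w\in S(\Lambda)$, so $v$ and $w$ commute. Thus $\Omega$ is a separating trace vector for $A_1'$ that is cyclic for the subalgebra $A_2$, which forces $A_2=A_1'$. Multiplication by $q$ is injective on the factor $\mathcal M(\Lambda^c)'$, so $p\mathcal M(\Lambda)p=p\mathcal M(\Lambda^c)'p$. As $p$ is a nonzero projection in the factor $\mathcal M(\Lambda)$, Haag duality follows. Approximate Haag duality follows from density of $D$. It holds at every apex, because Haag duality is unaffected by changing a region at finitely many sites.

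Let $\Lambda\Subset\widetilde\Lambda^c$ be cones with edges in $D_m$. Applying \eqref{eq:fresh} to $G=(\Lambda\cup\widetilde\Lambda)^c$ gives $S(\Lambda\cup\widetilde\Lambda)\subseteq S(\Lambda)+S(\widetilde\Lambda)+S_m$. So $S(\Lambda)+S(\widetilde\Lambda)$ has finite index in $S(\Lambda\cup\widetilde\Lambda)$. The product state $\omega|_\Lambda\otimes\omega|_{\widetilde\Lambda}$ is then an average of finitely many stabilizer states, one of which is $\omega|_{\Lambda\cup\widetilde\Lambda}$. Hence $\omega$ is normal on $\mathcal M(\Lambda)\vtimes\mathcal M(\widetilde\Lambda)$, and the split property follows from \ref{F2} and \ref{F3}.
\end{proof}

Let $\omega_0$ be the tensor product of $\omega$ with its mirror image in the real axis. This is a split bulk state with two qubits per site, satisfying Haag duality for cones with edges in $D$. Folding the original plane along the real axis identifies it with a half-plane system for $\omega_0$ that has one qubit at each boundary site. Let $\omega_\partial$ be $\omega$, viewed on this half-plane. By the split property it is a boundary state of $\omega_0$. Since $\cL_a=\mathcal M([-a,a))$, it satisfies Haag duality and the distal split property. In particular, $D$ has the properties in the first sentence of Lemma \ref{lem:directions}.

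\begin{proof}[Proof of Theorem \ref{thm:C}]
We first produce a sequence of boundary sectors. For even $n$, let $v_n$ be the restriction of $s_n$ to the open upper half-plane. It is supported in $[c,\pi)\setminus\Sigma_n$. Define $\chi_n(s_k)\coloneqq[s_k,v_n]$ if $\Lambda_k$ misses the negative real axis, and $\chi_n(s_k)\coloneqq0$ otherwise. We have $[s_k,v_n]=0$ if $k<n$, and also if $\Lambda_k$ misses both half-axes. Thus, by \eqref{eq:fresh}, the state $\omega_n\coloneqq\omega_{\chi_n}$ satisfies
\begin{equation}\label{eq:omegan}
\begin{aligned}
\omega_n&=\omega\circ\Ad v_n&&\text{on the region }[-t,t)\cup\Sigma_n,\\
\omega_n&=\omega&&\text{on the region }[t,2\pi-t)\cup\Sigma_n,
\end{aligned}
\end{equation}
for every $t\in(0,\pi)$. By \ref{F2} and Remark \ref{rem:Wallick}, its GNS representation defines a simple boundary sector.

We next define an object of $\cZ(\Delta)$. Let $K=[c,b)$, and let $\overline K$ be its mirror image. The elements $s_n|_K$, for $n$ even, are linearly independent in $V(K\cup\overline K)$ modulo $S|_{K\cup\overline K}$. Indeed, suppose $\sum_{n\in J}s_n|_K=s|_{K\cup\overline K}$ with $s\in S$. Then $s$ vanishes on $\overline K$, and $s+\sum_{n\in J}s_n$ vanishes on $K$. By \eqref{eq:fresh} with $m=1$, neither element involves an even index, so $J=\emptyset$. We can therefore choose a linear map $f\colon V(K\cup\overline K)\to\mathbb F_2$ that vanishes on $S|_{K\cup\overline K}$ and has $f(s_n|_K)=1$ for all even $n$.

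The on-site automorphism $v\mapsto(-1)^{f(v|_{K\cup\overline K})}v$ preserves $\omega$. It is implemented by a unitary $U$ with $U\Omega=\Omega$ and $Uv_n=-v_nU$. By Haag duality, $U\in\cL_b\cap\cL_c'$. The object $\alpha\coloneqq\Ad U$ of $\Delta$ fixes $\cL_c$ and preserves each $\cR(c,t)$, so it commutes with every $\tau\in\Delta_c$. Setting $e_\tau=1$ on $\Delta_c$ defines an object $(\alpha,e)\in\cZ(\Delta)$.

Suppose that there is an isomorphism $W_0\colon(\alpha,e)\to F(\rho)$ with $\rho\in\cB$. We may take $W_0$ unitary and $\rho$ localized in $[a,c)$ for some $0<a<c$. By \eqref{eq:central}, $\tau(W_0)=W_0$ for all $\tau\in\Delta_a$. The unitary $W\coloneqq W_0U$ lies in $\Hom(\id,\rho)$, so $W\in\cL_c\cap\cL_a'$.

Realize the GNS representation of $\omega_n$ as $\pi_n=\pi_{\tau_n}$ with $\tau_n\in\Delta_a$ and cyclic vector $\xi_n$. Since $\alpha$ commutes with $\tau_n$, the operator $U^*\tau_n(U)$ lies in $\End(\tau_n)=\mathbb C$. By \eqref{eq:omegan},
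\[
\langle\xi_n|U\xi_n\rangle=\omega(U)=1,\qquad
\langle\xi_n|\tau_n(U)\xi_n\rangle=\omega(v_nUv_n)=-1.
\]
Hence $\tau_n(U)=-U$, and so $\tau_n(W)=-W$. Now let $x$ be a local operator, and take an even $n$ such that $x$ is supported in $\Sigma_n$. Then $v_n$ commutes with $x$ and with $W$. Approximating $W$ by local operators from each side and using \eqref{eq:omegan}, we obtain
\[
\langle\xi_n|\pi_n(x)W\xi_n\rangle=\omega(xW),\qquad
\langle\xi_n|\pi_n(x)\tau_n(W)\xi_n\rangle=\omega(v_nxWv_n)=\omega(xW).
\]
It follows that $\omega(xW)=0$ for all local $x$. Then $W\Omega=0$, which is impossible for a unitary. Thus $(\alpha,e)$ is not in the essential image of $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDH} A.~Bartels, C.~L.~Douglas, and A.~Henriques, \emph{Conformal nets I: Coordinate-free nets}, Int. Math. Res. Not. (2015), 4975--5052.

\bibitem{DHR} S.~Doplicher, R.~Haag, and J.~E.~Roberts, \emph{Local observables and particle statistics I}, Comm. Math. Phys. \textbf{23} (1971), 199--230.

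\bibitem{FR} O.~Fawzi and R.~Renner, \emph{Quantum conditional mutual information and approximate Markov chains}, Comm. Math. Phys. \textbf{340} (2015), 575--611.

\bibitem{HJJY} L.~Hataishi, D.~Jaklitsch, C.~Jones, and M.~Yamashita, \emph{On the structure of DHR bimodules of abstract spin chains}, preprint (2025).

\bibitem{Hen} A.~Henriques, \emph{Bicommutant categories from conformal nets}, arXiv:1701.02052.

\bibitem{HP} A.~Henriques and D.~Penneys, \emph{Bicommutant categories from fusion categories}, Selecta Math. \textbf{23} (2017), 1669--1708.

\bibitem{JNP} C.~Jones, P.~Naaijkens, and D.~Penneys, \emph{Holography for bulk-boundary local topological order}, arXiv:2506.19969.

\bibitem{KO} K.~Kato and Y.~Ogata, \emph{From entanglement bootstrap to DHR theory}, arXiv:2610.38821.

\bibitem{KLM} Y.~Kawahigashi, R.~Longo, and M.~M\"uger, \emph{Multi-interval subfactors and modularity of representations in conformal field theory}, Comm. Math. Phys. \textbf{219} (2001), 631--669.

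\bibitem{KK} A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and domain walls}, Comm. Math. Phys. \textbf{313} (2012), 351--373.

\bibitem{LvL} R.~Liu and L.~van Luijk, \emph{An entropic characterization of Haag duality}, arXiv:2609.13550.

\bibitem{AHD} R.~Liu, L.~van Luijk, P.~Naaijkens, Y.~Ogata, A.~Stottmeister, D.~Wallick, and H.~Wilming, \emph{Approximate Haag duality is almost exact}, arXiv:2612.03617.

\bibitem{Lon} R.~Longo, \emph{Index of subfactors and statistics of quantum fields I, II}, Comm. Math. Phys. \textbf{126} (1989), 217--247, and \textbf{130} (1990), 285--309.

\bibitem{Mug} M.~M\"uger, \emph{From subfactors to categories and topology II}, J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

\bibitem{Naa11} P.~Naaijkens, \emph{Localized endomorphisms in Kitaev's toric code on the plane}, Rev. Math. Phys. \textbf{23} (2011), 347--373.

\bibitem{Naa13} P.~Naaijkens, \emph{Kosaki--Longo index and classification of charges in 2D quantum spin models}, J. Math. Phys. \textbf{54} (2013), 081901.

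\bibitem{Oga22} Y.~Ogata, \emph{A derivation of braided $C^*$-tensor categories from gapped ground states satisfying the approximate Haag duality}, J. Math. Phys. \textbf{63} (2022), 011902.

\bibitem{Oga23} Y.~Ogata, \emph{Boundary states of a bulk gapped ground state in 2-D quantum spin systems}, arXiv:2308.08087.

\bibitem{SKK} B.~Shi, K.~Kato, and I.~H.~Kim, \emph{Fusion rules from entanglement}, Ann. Physics \textbf{418} (2020), 168164.

\bibitem{Tak} M.~Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{Wal} D.~Wallick, \emph{An algebraic quantum field theoretic approach to toric code with gapped boundary}, arXiv:2212.01952.

\end{thebibliography}
\end{document}
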